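\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A Short Construction of MiM Nanopterons]{A Short Construction of Small Mass Nanopterons in Mass-in-Mass Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{FPUT, mass-in-mass lattice, nanopteron, antiresonance, shooting method}
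\subjclass[2020]{Primary 35C07, 37K60; Secondary 35B25}

\begin{abstract}
A mass-in-mass (MiM) lattice is a Fermi-Pasta-Ulam-Tsingou chain in which every particle carries a linear resonator.
Faver proved that if the resonator mass is small and stays away from a sequence of ``antiresonance'' values, then a nondegenerate solitary wave of the chain with cubic potential perturbs into a nanopteron, the sum of a localized core and a periodic ripple that is small beyond all orders of the mass.
We give a short and elementary proof of this theorem.
The wave comes from two contractions and the intermediate value theorem, and its estimates are read off from the equations afterward.
The construction works for every small mass other than the antiresonance values themselves, and the wave is unique in a neighborhood whose size does not depend on the mass.
\end{abstract}

\maketitle

\section{Introduction}

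\subsection{The mass-in-mass lattice}
Take beads of unit mass indexed by $j \in \Z$, and join neighboring beads by springs with the cubic Fermi-Pasta-Ulam-Tsingou (FPUT) potential, whose force is
\[
F(\rho) := \rho + \rho^2.
\]
Attach a resonator of mass $\mu > 0$ to each bead by a linear spring of stiffness $\kappa > 0$.
Let $R_j$ be the displacement of bead $j+1$ relative to bead $j$, and let $r_j$ be the displacement of bead $j$ relative to its resonator.
The equations of motion of this mass-in-mass (MiM) lattice are
\begin{equation}\label{lattice}
\begin{cases}
\ddot{R}_j = F(R_{j+1}) - 2F(R_j) + F(R_{j-1}) - \kappa(r_{j+1}-r_j) \\
\mu\ddot{r}_j = \mu\big[F(R_j) - F(R_{j-1})\big] - \kappa(1+\mu)r_j.
\end{cases}
\end{equation}
We look for traveling waves $R_j(t) = \rho_1(j-ct+1/2)$ and $r_j(t) = \rho_2(j-ct)$.
With
\[
(\delta f)(x) := f(x+1/2) - f(x-1/2)
\quad\text{and}\quad
\Omega := \sqrt{\frac{\kappa(1+\mu)}{c^2\mu}},
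\]
the system \eqref{lattice} becomes
\begin{equation}\label{tw}
c^2\rho_1'' = \delta^2F(\rho_1) - \kappa\delta\rho_2,
\qquad
\rho_2'' + \Omega^2\rho_2 = c^{-2}\delta F(\rho_1).
\end{equation}
The small mass limit $\mu \to 0^+$ is the limit $\Omega \to \infty$.

\subsection{The monatomic profile}
Without its resonators the lattice is a monatomic FPUT chain, and we perturb from a solitary wave of that chain.
For $q > 0$ and an integer $r \ge 0$, let $H_q^r$ be the space of real-valued $f \in H^r(\R)$ with
\[
\norm{f}_{r,q} := \sum_{j=0}^r \norm{e^{q|\cdot|}f^{(j)}}_{L^2} < \infty.
\]
This norm is equivalent to $\norm{\cosh^q(\cdot)f}_{H^r}$.
Let $E_q^r$ and $O_q^r$ be the subspaces of even and of odd functions, and let $E_{q,0}^0$ consist of the functions in $E_q^0$ with integral zero.
Our standing assumption is that of \cite{faver}.

\begin{hypothesis}\label{hyp}
The numbers $|c| > 1$ and $q > 0$ have the following properties.
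\begin{enumerate}[label={\bf(\roman*)}]
\item The equation $c^2\sigma'' = \delta^2F(\sigma)$ has a positive solution $\sigma \in E_q^2$.
\item The operator $\cH f := c^2f'' - \delta^2[(1+2\sigma)f]$ is invertible from $E_q^2$ to $E_{q,0}^0$.
\end{enumerate}
\end{hypothesis}

The hypothesis holds when $|c|$ is slightly larger than $1$, by work of Friesecke and Pego \cite{fp} and of Hoffman and Wright \cite{hw}.
Iterating the equation in (i) shows that $\sigma \in E_q^r$ for all $r$.

\subsection{Nanopterons and the main result}
Call $\mu$ {\it antiresonant} if $\sin(\Omega/2) = 0$.
The antiresonant masses form a sequence tending to $0$.
At these masses MiM lattices carry true solitary waves, as Kevrekidis, Stefanov, and Xu \cite{ksx} showed for Hertzian potentials and Faver, Goodman, and Wright \cite{fgw} showed in the present setting.
At other masses one expects the wave to excite the resonators and so to be a {\it nanopteron} \cite{boyd}, a localized core superimposed on an extremely small periodic ripple.

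\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $\kappa > 0$.
There is $\mu_{\star} > 0$ such that for every $\mu \in (0,\mu_{\star})$ that is not antiresonant, the system \eqref{tw} has a solution
\[
\rho_1 = \sigma + \varphi_1 + \Upsilon_1,
\qquad
\rho_2 = \varphi_2 + \Upsilon_2,
\]
where $\varphi_1$, $\Upsilon_1$ are smooth and even and $\varphi_2$, $\Upsilon_2$ are smooth and odd.
The following hold for all integers $r$, $N \ge 0$, with constants independent of $\mu$.
\begin{enumerate}[label={\bf(\roman*)}]
\item The pair $(\varphi_1,\varphi_2)$ itself solves \eqref{tw} and has period $2\pi/\omega$, where $|\omega-\Omega| \le C\mu$.
The function $\varphi_1$ has mean zero.
\item $\norm{\varphi_1}_{W^{r,\infty}} + |\sin(\Omega/2)|\,\norm{\varphi_2}_{W^{r,\infty}} \le C_{r,N}\mu^N$.
\item $\norm{\Upsilon_1}_{r,q} + \norm{\Upsilon_2}_{r,q} \le C_r\mu$.
\end{enumerate}
\end{theorem}

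The main theorem of Faver \cite{faver} follows on restricting $\mu$ to the set used there,
\[
M_{c,\kappa} := \{\mu \in (0,\mu_{\star}) : |\sin(\Omega/2)| > 1/2\}.
\]
This set is open and has $0$ in its closure.
On it, both ripples have frequency $\cO(\mu^{-1/2})$ and are small beyond all orders of $\mu$, while the localized remainders are $\cO(\mu)$.
The precise form of Faver's theorem also asserts local uniqueness, which we recover in Theorem \ref{unique}.

\subsection{Relation to earlier work}
The only earlier proof that we know is the one in \cite{faver}.
It follows the method of Beale \cite{beale} and Amick and Toland \cite{at}, as adapted to lattices by Faver and Wright \cite{fw} and Hoffman and Wright \cite{hw}; a recent account of the method is \cite{faver26}.
Several ideas from those papers remain in our proof.
They are Beale's ansatz ``solitary wave plus exact periodic wave plus remainder,'' a fixed point construction of the periodic waves in the manner of Crandall and Rabinowitz \cite{cr}, the selection of the ripple's amplitude by an oscillatory integral, and the use of smoothness to make that integral small.
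The observation that $\int\sigma \ne 0$ permits the selection in this lattice is from \cite{faver}.

Three changes shorten the argument.

\begin{enumerate}[label={\bf(\roman*)}]
\item
We write $\rho_2$ as a difference $c^{-2}\delta w$ and measure the ripple by its amplitude in the beads instead of the resonators.
In \cite{faver} the coefficient of the amplitude in the solvability condition has size $\mu^2\sin^2(\Omega/2)$, and the estimates must compensate for dividing by it.
Here that coefficient is close to $\int\sigma$.
The periodic problem also becomes scalar, so we need no eigenvalue curves or adjoint kernels.

\item
We solve for the remainder with the amplitude held fixed, and then choose the amplitude by the intermediate value theorem.
Existence then requires only continuity in the amplitude and takes place in the single space $E_q^2$.
This is a shooting argument.
Solving on a half-line and examining a symmetry condition at the origin is a classical device for reversible equations \cite{am, lombardi}, and the variation of parameters formula that we use appears, for example, in \cite{fgw, faver26}.

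\item
We prove the sharp estimates only after the solution exists.
The contraction can therefore be crude, and the ``refined leading order limit'' of \cite{faver, hw} is not needed.
\end{enumerate}

None of our proofs invokes a result from these papers.

\subsection{Remarks on notation}
We fix $c$, $\kappa$, $q$, and $\sigma$, put $\beta := \kappa/c^2$, and abbreviate $\norm{\cdot}_r := \norm{\cdot}_{r,q}$.
Constants $C$ depend only on these fixed data and on any displayed subscripts.
We always assume that $\Omega \ge 4$ and $\sin(\Omega/2) \ne 0$.
Note that $\Omega^{-2} \le \mu/\beta$.

We use the following standard facts without comment.
The operator $\delta$ is bounded on $H_q^r$ and reverses parity.
The space $H_q^r$ is an algebra for $r \ge 1$, and
\[
\norm{f}_{L^{\infty}} \le C\norm{f}_1,
\qquad
\int_{\R}(1+|x|)|f|\,dx \le C\norm{f}_0,
\qquad
\norm{fg}_r \le C_r\norm{f}_r\norm{g}_{W^{r,\infty}}.
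\]
Last, integrating by parts $r$ times gives
\begin{equation}\label{RL}
\left|\int_{\R} f(x)\cos(kx)\,dx\right| \le Ck^{-r}\norm{f}_r, \qquad k > 0.
\end{equation}

\section{The Traveling Wave Problem}

\subsection{The reduced equations}
If $(\rho,w)$ solves
\begin{equation}\label{red}
c^2\rho'' = \delta^2\big(F(\rho) - \beta w\big),
\qquad
w'' + \Omega^2w = F(\rho),
\end{equation}
then $(\rho_1,\rho_2) = (\rho,c^{-2}\delta w)$ solves \eqref{tw}.
We will construct even solutions of \eqref{red}, using one linear operator for each equation.
For the first equation, note that $\delta^2$ maps $E_q^0$ into $E_{q,0}^0$.
By Hypothesis \ref{hyp}, the operator
\[
\cK := \cH^{-1}\delta^2 \colon E_q^0 \to E_q^2
\]
is therefore bounded.
It does not depend on $\mu$.

\subsection{The resonator equation}
For $g \in E_q^0$, define
\[
(\cT g)(x) := \frac{1}{\Omega}\int_0^{\infty}\sin(\Omega t)g(|x|+t)\,dt
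\quad\text{and}\quad
\iota[g] := \int_{\R} g(x)\cos(\Omega x)\,dx.
\]
The function $\cT g$ is the even extension of the decaying solution of $z''+\Omega^2z = g$ on $(0,\infty)$.
In general it has a corner at $x = 0$, and $\iota[g]$ measures that corner.

\begin{lemma}\label{T lemma}
\leavevmode
\begin{enumerate}[label={\bf(\roman*)}]
\item If $g \in E_q^0$, then $\norm{\cT g}_0 \le (q\Omega)^{-1}\norm{g}_0$.
\item If $g \in E_q^r$ with $r \ge 2$ and $\iota[g] = 0$, then $z = \cT g$ solves $z''+\Omega^2z = g$ on all of $\R$, and $\norm{z}_r \le (q\Omega)^{-1}\norm{g}_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h \in E_q^0$ and $t \ge 0$, then $\norm{h(|\cdot|+t)}_0 \le e^{-qt}\norm{h}_0$.
Minkowski's inequality gives
\begin{equation}\label{mink}
\left\|\int_0^{\infty}\big|h(|\cdot|+t)\big|\,dt\right\|_0 \le q^{-1}\norm{h}_0,
\end{equation}
which proves (i).

For (ii), put $y(x) := \Omega^{-1}\int_0^{\infty}\sin(\Omega t)g(x+t)\,dt$ for all $x \in \R$.
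Differentiating under the integral and integrating by parts, we find $y''+\Omega^2y = g$ and $y'(0) = -\iota[g]/2 = 0$.
Thus $y(x)$ and $y(-x)$ solve the same initial value problem, so $y$ is even and $y = z$.
For $j \le r$ it follows that
\[
|z^{(j)}(x)| = \big|y^{(j)}(|x|)\big| \le \frac{1}{\Omega}\int_0^{\infty}\big|g^{(j)}(|x|+t)\big|\,dt.
\]
Now apply \eqref{mink} to the even function $h = |g^{(j)}|$.
\end{proof}

\section{Periodic Solutions}

The ripple will come from a family of periodic solutions of \eqref{red} with frequency near $\Omega$.
We parametrize the family by the first cosine coefficient $b$ of $\rho$.
Let $H_{\per}^r$ be the Sobolev space of $2\pi$-periodic functions.

\begin{proposition}\label{per prop}
If $\Omega$ is sufficiently large, then for every $b \in [-1,1]$ the system \eqref{red} has a smooth, even, $2\pi/\omega^b$-periodic solution $(\phi^b,w^b)$ with
\[
\phi^b(x) = bP^b(\omega^bx).
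\]
The function $P^b$ is $2\pi$-periodic with mean zero, and for $r \ge 0$ and $b$, $\grave{b} \in [-1,1]$ we have
\begin{align}
|\omega^b-\Omega| + \norm{P^b-\cos}_{H_{\per}^r} &\le C_r\Omega^{-2}, \label{per size}\\
|\omega^b-\omega^{\grave{b}}| + \norm{P^b-P^{\grave{b}}}_{L^{\infty}} &\le C|b-\grave{b}|, \label{per lip}\\
\norm{\phi^b}_{W^{r,\infty}} + \Omega^{-2}|\sin(\Omega/2)|\,\norm{\delta w^b}_{W^{r,\infty}} &\le C_r\Omega^r|b|. \label{per sup}
\end{align}
\end{proposition}

The proof, in Appendix \ref{per app}, is a single contraction.
It works because inverting $\partial_x^2$ at frequencies of size $\Omega$ or more gains a factor of $\Omega^{-2}$.

\section{The Nanopteron Problem}

\subsection{Beale's ansatz}
We seek a solution of \eqref{red} of the form
\[
\rho = \phi^b + v,
\qquad
w = w^b + z,
\qquad
v := \sigma + \eta,
\]
with $\eta$, $z \in E_q^2$.
Set
\[
G = G(\eta,b) := F(\phi^b+v) - F(\phi^b) = F(v) + 2v\phi^b \in E_q^2.
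\]
Since $(\phi^b,w^b)$ solves \eqref{red}, the equations for $v$ and $z$ are
\begin{equation}\label{loc}
c^2v'' = \delta^2(G-\beta z),
\qquad
z''+\Omega^2z = G.
\end{equation}
After we subtract the equation for $\sigma$, the first of these reads
\begin{equation}\label{eta eqn}
\cH\eta = \delta^2\big(\eta^2 + 2v\phi^b - \beta z\big).
\end{equation}
By Lemma \ref{T lemma}, the second holds with $z = \cT G$ provided that $\iota[G] = 0$.
So it suffices to solve
\begin{equation}\label{system}
\eta = \cN(\eta,b) := \cK\big(\eta^2 + 2v\phi^b - \beta\cT G(\eta,b)\big)
\quad\text{and}\quad
\iota[G(\eta,b)] = 0.
\end{equation}
To display the role of $b$ in the last equation, we write
\begin{equation}\label{split}
\iota[G(\eta,b)] = \iota[F(v)] + bJ(\eta,b),
\qquad
J(\eta,b) := 2\int_{\R}v(x)P^b(\omega^bx)\cos(\Omega x)\,dx.
\end{equation}

\subsection{Solution of the nanopteron equations}
For $0 < \ep \le 1$, let
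\[
\cB := \{(\eta,b) \in E_q^2 \times \R : \norm{\eta}_2 \le \ep, \ |b| \le \ep^2\}.
\]

\begin{lemma}\label{est lemma}
There is $\ep \in (0,1]$ such that the following hold for all sufficiently large $\Omega$ and all $(\eta,b)$, $(\grave{\eta},b) \in \cB$.
\begin{enumerate}[label={\bf(\roman*)}]
\item $\norm{\cN(\eta,b)}_2 \le \ep$ and $\norm{\cN(\eta,b)-\cN(\grave{\eta},b)}_2 \le \frac12\norm{\eta-\grave{\eta}}_2$.
\item $\norm{\cK(\eta^2)}_2 \le \frac12\norm{\eta}_2$.
\item $J(\eta,b) \ge J_0 := \frac12\int_{\R}\sigma\,dx > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $\ep$.
On $\cB$ we have $\norm{v}_2 \le C$ and $\norm{\phi^b}_{L^{\infty}} \le C|b|$.
Hence $\norm{G(\eta,b)}_0 \le C$ and $\norm{G(\eta,b)-G(\grave{\eta},b)}_0 \le C\norm{\eta-\grave{\eta}}_0$.
The boundedness of $\cK$ and Lemma \ref{T lemma}(i) then give $\norm{\cK(\eta^2)}_2 \le C\ep\norm{\eta}_2$, $\norm{\cN(\eta,b)}_2 \le C(\ep^2+\Omega^{-1})$, and
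\begin{equation}\label{N lip}
\norm{\cN(\eta,b)-\cN(\grave{\eta},b)}_2
\le C\big(\norm{\eta}_2+\norm{\grave{\eta}}_2+|b|+\Omega^{-1}\big)\norm{\eta-\grave{\eta}}_2.
\end{equation}

Next, \eqref{per size} implies $|P^b(\omega^bx)-\cos(\Omega x)| \le C\Omega^{-2}(1+|x|)$.
So $J(\eta,b)$ differs by at most $C\Omega^{-2}$ from
\[
2\int_{\R}v\cos^2(\Omega x)\,dx = \int_{\R}\sigma\,dx + \int_{\R}\eta\,dx + \int_{\R}v\cos(2\Omega x)\,dx.
\]
With \eqref{RL}, this shows $|J(\eta,b)-2J_0| \le C(\ep+\Omega^{-2})$.
All three claims follow on taking first $\ep$ small and then $\Omega$ large.
\end{proof}

We fix this $\ep$ for the rest of the paper.

\begin{proposition}\label{exist}
If $\Omega$ is sufficiently large, then \eqref{system} has a solution in $\cB$.
\end{proposition}

\begin{proof}
By Lemma \ref{est lemma}(i), for each $|b| \le \ep^2$ the map $\cN(\cdot,b)$ has a unique fixed point $\eta_b$ with $\norm{\eta_b}_2 \le \ep$.

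The functions $\phi^b$ are uniformly bounded, and $b \mapsto \phi^b(x)$ is continuous for each $x$ by \eqref{per lip}.
By dominated convergence, $b \mapsto v\phi^b \in E_q^0$ is continuous for each fixed $v$.
Thus $G \colon \cB \to E_q^0$ and $\cN \colon \cB \to E_q^2$ are continuous in $b$, and they are uniformly Lipschitz in $\eta$.
Since $\norm{\eta_{\grave{b}}-\eta_b}_2 \le 2\norm{\cN(\eta_b,\grave{b})-\cN(\eta_b,b)}_2$, the map $b \mapsto \eta_b$ is continuous, and so is $b \mapsto \iota[G(\eta_b,b)]$.

In \eqref{split} we have $|\iota[F(v)]| \le C\Omega^{-2}$ by \eqref{RL}, while $J \ge J_0$.
For large $\Omega$, therefore, $\iota[G(\eta_b,b)]$ is negative at $b = -\ep^2$ and positive at $b = \ep^2$.
It vanishes at some $b$ in between.
\end{proof}

\subsection{Estimates on the solution}
Each derivative of the ripple costs a factor of $\Omega$, and each derivative of the core gains a factor of $\Omega^{-1}$ in the bound on $b$.
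These effects cancel, which is why the following induction closes.
It imposes no further restriction on $\Omega$.

\begin{proposition}\label{boot}
Let $\Omega$ be as in Lemma \ref{est lemma}, let $(\eta,b) \in \cB$ solve \eqref{system}, and put $z = \cT G(\eta,b)$.
Then $\eta$, $z \in E_q^r$ for every $r$, and
\[
|b| \le C_r\Omega^{-r}
\quad\text{and}\quad
\norm{\eta}_r + \norm{z}_r \le C_r\Omega^{-2}.
\]
\end{proposition}

\begin{proof}
Suppose that $v \in E_q^r$ with $\norm{v}_r \le C_r$ for some $r \ge 2$, as is the case for $r = 2$.
By \eqref{split} and \eqref{RL},
\[
|b| \le J_0^{-1}|\iota[F(v)]| \le C_r\Omega^{-r}.
\]
Then $\norm{\phi^b}_{W^{r,\infty}} \le C_r$ by \eqref{per sup}, so $\norm{G}_r \le C_r$, and so $\norm{z}_r \le C_r$ by Lemma \ref{T lemma}(ii).
The first equation in \eqref{loc} now shows that $v \in E_q^{r+2}$ with $\norm{v}_{r+2} \le C_{r+2}$.
By induction, all of these bounds hold for every $r$.

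The second equation in \eqref{loc} says $z = \Omega^{-2}(G-z'')$, whence $\norm{z}_r \le C_r\Omega^{-2}$.
Using also $|b| \le C_{r+2}\Omega^{-r-2}$, we see that $f := 2v\phi^b-\beta z$ satisfies $\norm{f}_r \le C_r\Omega^{-2}$.
Since $\eta = \cK(\eta^2)+\cK f$, Lemma \ref{est lemma}(ii) gives $\norm{\eta}_2 \le C\Omega^{-2}$.
Finally, \eqref{eta eqn} can be written as
\[
c^2\eta'' = \delta^2\big((1+\sigma+v)\eta + f\big).
\]
Hence $\norm{\eta}_{r+2} \le C_r(\norm{\eta}_r+\Omega^{-2})$ for $r \ge 2$, and the bound on $\eta$ follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(\eta,b)$ from Proposition \ref{exist}, let $z = \cT G(\eta,b)$, and set
\[
\varphi_1 := \phi^b,
\qquad
\varphi_2 := c^{-2}\delta w^b,
\qquad
\Upsilon_1 := \eta,
\qquad
\Upsilon_2 := c^{-2}\delta z.
\]
Both $(\phi^b,w^b)$ and $(\phi^b+\sigma+\eta,w^b+z)$ solve \eqref{red}, so both $(\varphi_1,\varphi_2)$ and $(\rho_1,\rho_2)$ solve \eqref{tw}.
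Recall that $\Omega^{-2} \le \mu/\beta$.
Part (i) follows from Proposition \ref{per prop} and part (iii) from Proposition \ref{boot}.
Part (ii) follows from \eqref{per sup} and the bound $|b| \le C_{r,N}\Omega^{-r-2-2N}$ of Proposition \ref{boot}.
\end{proof}

\subsection{Uniqueness and further considerations}
We prove the following complement to Theorem \ref{main} in Appendix \ref{unique app}.

\begin{theorem}\label{unique}
If $\mu_{\star}$ is small enough, then the functions $\varphi_1$, $\varphi_2$, $\Upsilon_1$, $\Upsilon_2$ of Theorem \ref{main} are the only ones with the following properties.
\begin{enumerate}[label={\bf(\roman*)}]
\item The pair $(\varphi_1,\varphi_2)$ is a smooth solution of \eqref{tw} with period $2\pi/\omega$, where $|\omega-\Omega| \le 1$, and $\varphi_1$ is even with mean zero.
\item $(\Upsilon_1,\Upsilon_2) \in E_q^2 \times O_q^2$, and $(\sigma+\varphi_1+\Upsilon_1,\varphi_2+\Upsilon_2)$ solves \eqref{tw}.
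\item $\norm{\varphi_1}_{L^{\infty}} + \norm{\Upsilon_1}_2 \le \ep^2/2$.
\end{enumerate}
\end{theorem}

In \cite{faver}, uniqueness holds for ripples from one particular family satisfying (i), with amplitude and remainder of size $\cO(\mu^{1/2})$.
The remainder there is measured with a smaller weight at which $\cH$ is still invertible.
Hypothesis \ref{hyp} holds with any such weight in place of $q$, so Theorem \ref{unique} contains that statement.

The factor $|\sin(\Omega/2)|$ in Theorem \ref{main}(ii) comes from the periodic solutions themselves.
By \eqref{sines} and \eqref{W defn} below, the first harmonic of $\varphi_2$ has amplitude comparable to $\Omega^2|b|/|\sin(\Omega/2)|$.
As $\mu$ approaches an antiresonant mass, then, the resonator ripple can stay bounded only if $b$ tends to $0$.
Like \cite{faver}, we obtain no lower bound on the ripple, and we do not decide whether $b$ can vanish.

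\appendix

\section{Construction of Periodic Solutions}\label{per app}

We prove Proposition \ref{per prop}.
Expand even $2\pi$-periodic functions as $f(X) = \sum_{n \ge 0}f_n\cos(nX)$.
We look for $\rho(x) = bP(\omega x)$ and $w(x) = bW(\omega x)$, where $P = \cos+\psi$ and $(\psi,\omega)$ lies in
\[
\cD := \big\{(\psi,\omega) : \psi \text{ is even}, \ \psi_0 = \psi_1 = 0, \ \norm{\psi}_{H_{\per}^1} \le 1, \ |\omega-\Omega| \le 1\big\}.
\]
Put
\[
Q := P+bP^2
\quad\text{and}\quad
s(k) := \frac{4\sin^2(k/2)}{c^2k^2}.
\]
Then $F(\rho(x)) = bQ(\omega x)$.
Since $\delta^2\cos(k\cdot) = -4\sin^2(k/2)\cos(k\cdot)$, the system \eqref{red} holds if
\begin{equation}\label{modes}
P_n = s(n\omega)(Q_n-\beta W_n) \ \text{ for } n \ge 1,
\qquad
(\Omega^2-n^2\omega^2)W_n = Q_n \ \text{ for } n \ge 0.
\end{equation}
Eliminating $W_n$, for $n \ge 2$ and for $n = 1$ respectively, leads to the fixed point problem
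\begin{equation}\label{per fp}
\psi = \cM_{\omega}Q,
\qquad
\omega-\Omega = s(\omega)\left(\omega-\Omega+\frac{\beta}{\omega+\Omega}\right)Q_1,
\end{equation}
where
\[
\cM_{\omega}Q := \sum_{n \ge 2}m(n\omega)Q_n\cos(n\cdot)
\quad\text{and}\quad
m(k) := s(k)\left(1+\frac{\beta}{k^2-\Omega^2}\right).
\]
We first solve \eqref{per fp} and then recover $W$.

\subsection{The contraction}
For $k \ge 1$ we have $|s(k)|+|s'(k)| \le Ck^{-2}$.
If $k = n\omega$ with $n \ge 2$ and $|\omega-\Omega| \le 1$, then $k \ge 3\Omega/2$.
Thus $k^2-\Omega^2 \ge k^2/2$, and $|m(k)|+|m'(k)| \le Ck^{-2}$.
It follows that $|m(n\omega)| \le Cn^{-2}\Omega^{-2}$ and $|\partial_{\omega}[m(n\omega)]| \le C\Omega^{-2}$, and so
\begin{equation}\label{M est}
\norm{\cM_{\omega}f}_{H_{\per}^{r+2}} \le C_r\Omega^{-2}\norm{f}_{H_{\per}^r},
\qquad
\norm{(\cM_{\omega}-\cM_{\grave{\omega}})f}_{H_{\per}^1} \le C\Omega^{-2}|\omega-\grave{\omega}|\,\norm{f}_{H_{\per}^1}.
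\end{equation}
The coefficient of $Q_1$ in \eqref{per fp} and its derivative in $\omega$ are also bounded by $C\Omega^{-2}$.
Since $H_{\per}^1$ is an algebra, $Q \in H_{\per}^1$ is a bounded Lipschitz function of $(\psi,b)$.
Hence both right sides in \eqref{per fp}, as functions of $(\psi,\omega,b) \in \cD \times [-1,1]$, have size and Lipschitz constant at most $C\Omega^{-2}$.

For large $\Omega$, the contraction mapping principle gives a unique solution $(\psi^b,\omega^b) \in \cD$, and this solution is Lipschitz in $b$.
With $P^b := \cos+\psi^b$, we obtain \eqref{per lip} and the case $r = 1$ of \eqref{per size}.
The other cases follow by induction from $\psi = \cM_{\omega}Q$ and \eqref{M est}.
The bound on $\phi^b$ in \eqref{per sup} is then a consequence of the chain rule.

\subsection{The resonator component}
Write $\omega = \omega^b$.
The second equation in \eqref{per fp} gives $|\omega-\Omega| \le Cs(\omega) \le C\Omega^{-2}|\sin(\omega/2)|$.
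For large $\Omega$, therefore,
\begin{equation}\label{sines}
\tfrac12|\sin(\omega/2)| \le |\sin(\Omega/2)| \le 2|\sin(\omega/2)|.
\end{equation}
Because $\mu$ is not antiresonant, $s(\omega) \ne 0$, and we may define
\begin{equation}\label{W defn}
W_1 := \frac{1}{\beta}\left(Q_1-\frac{1}{s(\omega)}\right)
\quad\text{and}\quad
W_n := \frac{Q_n}{\Omega^2-n^2\omega^2} \ \text{ for } n \ne 1.
\end{equation}
For $n \ne 1$, the equations \eqref{modes} hold by this definition and $\psi = \cM_{\omega}Q$.
For $n = 1$, the first holds by definition, and the second is equivalent to
\[
\omega^2-\Omega^2 = s(\omega)(\omega^2-\Omega^2+\beta)Q_1,
\]
which is the second equation in \eqref{per fp} multiplied by $\omega+\Omega$.

Since $|W_n| \le |Q_n|$ for $n \ne 1$, we have $\norm{W-W_1\cos}_{H_{\per}^r} \le C_r$ for all $r$.
For the first harmonic, $\delta\cos(\omega\cdot) = -2\sin(\omega/2)\sin(\omega\cdot)$, and \eqref{sines} gives
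\[
|W_1\sin(\omega/2)| \le \frac{C\Omega^2}{|\sin(\Omega/2)|}.
\]
So $w^b(x) := bW(\omega x)$ is smooth and satisfies the bound in \eqref{per sup}. \qed

\section{The Proof of Theorem \ref{unique}}\label{unique app}

The functions of Theorem \ref{main} have properties (i)--(iii) when $\mu$ is small.
Conversely, let $\varphi_1$, $\varphi_2$, $\Upsilon_1$, $\Upsilon_2$ have these properties.

If two solutions of \eqref{tw} share their first component, then the difference $y$ of their second components satisfies $y''+\Omega^2y = 0$ and $\delta y = 0$.
As $\sin(\Omega/2) \ne 0$, this forces $y = 0$.
It is thus enough to show that $\varphi_1$ and $\Upsilon_1$ are uniquely determined.

\subsection{Reduction to the system \eqref{system}}
Write $\varphi_1(x) = \Phi(\omega x)$ and $\Phi = b\cos+\Psi$ with $\Psi_0 = \Psi_1 = 0$.
Then $|b| \le 2\norm{\varphi_1}_{L^{\infty}} \le \ep^2$.
Apply $\partial_x^2+\Omega^2$ to the first equation in \eqref{tw} and use the second to eliminate $\varphi_2$.
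In terms of cosine coefficients, the result is
\[
(n^2\omega^2-\Omega^2)\Phi_n = s(n\omega)(n^2\omega^2-\Omega^2+\beta)F(\Phi)_n, \qquad n \ge 1.
\]
In particular, $\Psi = \cM_{\omega}F(\Phi)$.
Since $|F(\Phi)| \le 2|\Phi|$, the estimate \eqref{M est} with $r = 0$ yields $\norm{\Psi}_{H_{\per}^1} \le C\Omega^{-2}(|b|+\norm{\Psi}_{H_{\per}^1})$, and so $\norm{\Psi}_{H_{\per}^1} \le |b|$ for large $\Omega$.
If $b = 0$, then $\varphi_1 = 0$.
Otherwise $(\Psi/b,\omega)$ lies in $\cD$ and solves \eqref{per fp}.
In both cases $\varphi_1 = \phi^b$.

Now put $\eta := \Upsilon_1$, so that $(\eta,b) \in \cB$.
Subtracting the equations for $(\varphi_1,\varphi_2)$ from those for the full solution, we get
\[
c^2v'' = \delta^2G-\kappa\delta\Upsilon_2,
\qquad
\Upsilon_2''+\Omega^2\Upsilon_2 = c^{-2}\delta G.
\]
Integrating the second equation against $\sin(\Omega x)$ gives $\sin(\Omega/2)\iota[G] = 0$, so $\iota[G] = 0$.
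By Lemma \ref{T lemma}(ii), $\Upsilon_2-c^{-2}\delta\cT G$ is a decaying solution of $y''+\Omega^2y = 0$, and hence is zero.
The first equation now says that $\eta = \cN(\eta,b)$.
Thus $(\eta,b)$ solves \eqref{system}.

\subsection{Uniqueness for the system \eqref{system}}
Let $(\eta,b)$, $(\grave{\eta},\grave{b}) \in \cB$ solve \eqref{system}, and put $\grave{v} := \sigma+\grave{\eta}$.
By Proposition \ref{boot},
\begin{equation}\label{both small}
\norm{\eta}_2+\norm{\grave{\eta}}_2+|b|+|\grave{b}| \le C\Omega^{-2}.
\end{equation}
By \eqref{per size} and \eqref{per lip},
\begin{equation}\label{drift}
|P^b(\omega^bx)-P^{\grave{b}}(\omega^{\grave{b}}x)| + |\phi^b(x)-\phi^{\grave{b}}(x)| \le C(1+|x|)|b-\grave{b}|.
\end{equation}
As in \cite{fw, faver}, we absorb the factor $1+|x|$ by lowering the weight.

The operators $\cosh^p(\cdot)\,\cH\cosh^{-p}(\cdot)$, acting from the even functions in $H^2$ to $L^2$, depend continuously on $p$ in the operator norm.
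Indeed, $p$ enters their coefficients only through polynomials in $p$ and $\tanh(x)$ and through the $p$th powers of the ratios $\cosh(x)/\cosh(x\pm1) \in [e^{-1},e]$.
At $p = q$ the operator is bounded below, by Hypothesis \ref{hyp}.
It is therefore bounded below at some $p \in (0,q)$, which we fix.
Consequently $\norm{\cK g}_{2,p} \le C\norm{g}_{0,p}$ for $g \in E_q^0$.
Lemma \ref{T lemma}(i) and \eqref{RL} hold for any positive weight, so \eqref{N lip} holds with weight $p$ as well.

Set $d := \norm{\eta-\grave{\eta}}_{2,p}$.
From \eqref{drift} we have $\norm{\grave{v}(\phi^b-\phi^{\grave{b}})}_{0,p} \le C|b-\grave{b}|$.
With \eqref{N lip} and \eqref{both small}, this gives
\[
d \le \norm{\cN(\eta,b)-\cN(\grave{\eta},b)}_{2,p} + \norm{\cN(\grave{\eta},b)-\cN(\grave{\eta},\grave{b})}_{2,p}
\le C\Omega^{-1}d + C|b-\grave{b}|.
\]
So $d \le C|b-\grave{b}|$ for large $\Omega$.
Next, \eqref{split} implies
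\[
(b-\grave{b})J(\eta,b) = -\iota[F(v)-F(\grave{v})] - \grave{b}\big(J(\eta,b)-J(\grave{\eta},\grave{b})\big).
\]
The first term on the right has size at most $C\Omega^{-2}d$, by \eqref{RL}.
The second has size at most $C\Omega^{-2}(d+|b-\grave{b}|)$, by \eqref{both small} and \eqref{drift}.
Since $J(\eta,b) \ge J_0$, we conclude that $|b-\grave{b}| \le C\Omega^{-2}|b-\grave{b}|$.
For large $\Omega$ this forces $b = \grave{b}$, and then $\eta = \grave{\eta}$. \qed

\end{document}
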